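\documentclass[a4paper, 11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Base change and purity for good moduli morphisms via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\GIT}{{/\!\!/}}
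\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
We give a short proof of Kinjo's theorem that push-forward to a good moduli space commutes with base change and preserves purity.
Both properties follow from one formula: a stalk of the push-forward is the cohomology of the closed point of the fibre.
The formula comes from the convexity of the norm on a representation.
\end{abstract}

\maketitle

\section{Main results}

All schemes and Artin stacks in this note are of finite type over $\bC$, points are $\bC$-points, and functors on sheaves are derived.
Reductive groups may be disconnected.

\subsection*{Base change theorem}

Write $D^+_c(\fX)$ for the bounded below derived category of sheaves of $\bQ$-vector spaces with constructible cohomology on a stack $\fX$, in the analytic topology.
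A morphism $f \colon \fX \to \fY$ \textit{satisfies the base change theorem} if it has the following property:
\begin{itemize}
\item For every $\cF \in D^+_c(\fX)$ and every morphism of stacks $t \colon \fT \to \fY$, the Beck--Chevalley map
\[
t^* f_* \cF \to f'_* t'^* \cF
\]
is an isomorphism. Here $f'$ and $t'$ are the projections from $\fT \times_{\fY} \fX$ to $\fT$ and to $\fX$.
\end{itemize}

\subsection*{Weight preservation}

Write $D^+_H(\fX)$ for Tubach's bounded below derived category of mixed Hodge modules \cite{Tub24}, and let $u \colon U \to \fX$ be a smooth atlas.
An object $M$ has \textit{weights $\leq n$} (resp.\ $\geq n$) if the mixed Hodge module ${}^p\cH^k(u^*M)$ has weights $\leq n+k$ (resp.\ $\geq n+k$) for all $k$.
It is \textit{pure of weight $n$} if both bounds hold.
A morphism $f \colon \fX \to \fY$ \textit{preserves weights} if it has the following property:
\begin{itemize}
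\item The functor $f_* \colon D^+_H(\fX) \to D^+_H(\fY)$ takes pure objects to pure objects of the same weight.
\end{itemize}

\subsection*{Main theorem}

We give a new proof of the following result of Kinjo \cite[Theorem 1.1]{Kin24}:

\begin{thm}\label{thm:main}
Let $h \colon \fX \to X$ be the good moduli space of a finite type Artin stack $\fX$ with affine diagonal.
The morphism $h$ satisfies the base change theorem, and it preserves weights.
\end{thm}

The earlier proofs approximate $h$ by proper morphisms.
Davison and Meinhardt \cite[\S 4.1]{DM20} did this for quiver representations by means of framings.
Kinjo reached the general case with a recursively defined class of approximately proper morphisms, auxiliary representations, variation of GIT and an induction on the dimension of stabilizers.
Hennecart \cite{Hen24} used another approximation to prove the purity of $h_* \bQ_{\fX}$ for smooth $\fX$.

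\subsection*{Strategy of the proof}

Instead of approximating $h$, we compute the stalks of $h_*$.
If $G_x$ is the stabilizer of the closed point of $\fX$ over $x \in X$, we show that
\[
(h_* \cF)_x \cong \RG(BG_x, \cF|_{BG_x}).
\]
The right-hand side depends only on the fibre over $x$, which gives base change.
It also bounds the weights from above, because $\rH^{\bullet}(BG_x)$ is pure; the bound from below is formal.
The formula is proved by comparing a small ball in a representation with the union of its translates.

Apart from the sheaf formalism, the only input shared with \cite{Kin24} is the \'etale slice theorem \cite[Theorem 4.12]{AHR20}.
We need no semistable loci, codimension estimates or induction on stabilizers, and no theorem about proper morphisms of Deligne--Mumford stacks.

The ingredients are classical.
The convexity we use is due to Kempf and Ness \cite{KN79}; it says that balls are orbitally convex in the sense of Heinzner \cite{Hei91}.
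Its consequences for the topology of quotients were developed by Neeman \cite{Nee85} and Schwarz \cite{Sch89}.
For a contracting action of $\bG_m$, our key lemma is the usual contraction lemma, and deducing purity from it is a well-known argument; see Springer \cite{Spr84}.
The observation of this note is that the contraction lemma holds at a fixed point of any reductive group action on an affine scheme, and that this suffices for Theorem \ref{thm:main}.

\section{Restriction to closed points}

The functors $f^*$ and $f_*$ on stacks are obtained from those on schemes by smooth descent \cite[\S 3]{Tub24}.
They satisfy smooth base change and commute with the conservative forgetful functor $D^+_H \to D^+_c$.
We use two standard facts about weights on separated \emph{schemes} \cite[\S\S 4.5--4.6]{Sai90}:
\begin{enumerate}[label={\rm(W\arabic*)},ref={\upshape(W\arabic*)}]
\item \label{item:push} If $M$ has weights $\geq n$, so does $f_*M$, for any morphism $f$.
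\item \label{item:point} $M$ has weights $\leq n$ if and only if $x^*M$ has weights $\leq n$ for every point $x$.
\end{enumerate}
They extend from bounded to bounded below complexes by truncation (ordinary truncation for the ``if'' part of \ref{item:point}, perverse truncation otherwise).

We first record the well-known case of a trivial action.

\begin{lem}\label{lem:BG}
Let $G$ be an affine algebraic group, $S$ an affine scheme and $q \colon S \times BG \to S$ the projection.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $N \in D^+_c(S \times BG)$ and $x \in S$, the map $x^* q_* N \to \RG(BG, N|_{x \times BG})$ is invertible.
\item If $N \in D^+_H(S \times BG)$ has weights $\leq n$ (resp.\ $\geq n$), so does $q_*N$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $c \colon S \times BG^{\circ} \to S \times BG$ is a finite \'etale cover, so $N$ is a direct summand of $c_*c^*N$.
Since $c_*$ commutes with base change and $c^*$ preserves both weight bounds, we may assume that $G$ is connected.

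In any given cohomological degree, the assertions involve only a bounded perverse truncation of $N$.
By the long exact sequences, we may therefore assume that $N$ is given by a single $G$-equivariant perverse sheaf or mixed Hodge module $L$ on $S$.
The equivariant structure is an automorphism of the pull-back of $L$ to $G \times S$ which is the identity on $\{1\} \times S$.
It is the identity everywhere, because pull-back of perverse sheaves along a smooth surjection with connected fibres is fully faithful \cite[Proposition 4.2.5]{BBD82}.
Hence $N \cong q^*L$, and the K\"unneth formula gives
\[
q_*N \cong L \otimes \RG(BG, \bQ).
\]
This proves (i). It also proves (ii), since $\rH^k(BG, \bQ)$ is pure of weight $k$ \cite[Th\'eor\`eme 9.1.1]{Del74}.
\end{proof}

Now let $h \colon \fX \to X$ be as in Theorem \ref{thm:main} and let $x \in X$.
There is a unique closed point of $\fX$ over $x$, and its stabilizer $G_x$ is reductive \cite[Propositions 9.1 and 12.14]{Alp13}.
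Let $\iota_x \colon BG_x \to \fX$ be the corresponding closed immersion.
Applying $x^*h_*$ to the unit $\cF \to \iota_{x,*}\iota_x^*\cF$ gives a map
\[
\res_x \colon x^* h_* \cF \to \RG(BG_x, \iota_x^* \cF).
\]

\begin{prop}\label{prop:stalk}
Let $h \colon \fX \to X$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[label={\rm(\roman*)}]
\item The map $\res_x$ is invertible for all $x \in X$ and $\cF \in D^+_c(\fX)$.
\item If $M \in D^+_H(\fX)$ has weights $\geq n$, so does $h_*M$.
\end{enumerate}
\end{prop}

We postpone the proof to Section \ref{sec:proof} and first deduce the theorem.
Part (ii) is an instance of a general property of stacks with affine stabilizers \cite{Tub24}, but it comes out of our argument at no extra cost.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t \colon \fT \to X$ be a morphism.
By smooth base change we may replace $\fT$ by an atlas, so assume that it is an affine scheme.
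Then $\fT \times_X \fX$ has affine diagonal, and $h' \colon \fT \times_X \fX \to \fT$ is a good moduli space \cite[Proposition 4.7]{Alp13}.
Take $z \in \fT$ and put $x = t(z)$.
The map $t'$ identifies the fibre of $h'$ over $z$ with the fibre of $h$ over $x$, so $G_z = G_x$ and $t' \circ \iota_z = \iota_x$.
The stalk at $z$ of the Beck--Chevalley map is the first arrow in
\[
x^* h_* \cF \longrightarrow z^* h'_* t'^* \cF \xrightarrow{\ \res_z\ } \RG(BG_x, \iota_x^* \cF),
\]
and the composite is $\res_x$.
Both $\res_x$ and $\res_z$ are invertible by Proposition \ref{prop:stalk}(i), hence so is the first arrow.
This proves the base change theorem.

Let $M \in D^+_H(\fX)$ be pure of weight $n$.
By Proposition \ref{prop:stalk}(ii), $h_*M$ has weights $\geq n$.
For $x \in X$, the map $\res_x \colon x^*h_*M \to \RG(BG_x, \iota_x^*M)$ is defined in $D^+_H(\Spec \bC)$, and it is invertible because the forgetful functor is conservative.
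The pull-back of $\iota_x^*M$ to the atlas $\Spec \bC \to BG_x$ is a stalk of $M$ on an atlas of $\fX$, so $\iota_x^*M$ has weights $\leq n$ by \ref{item:point}.
By Lemma \ref{lem:BG}(ii) with $S = \Spec \bC$, it follows that $x^*h_*M$ has weights $\leq n$.
Applying \ref{item:point} on an \'etale atlas of $X$, we conclude that $h_*M$ has weights $\leq n$.
\end{proof}

\section{Key contraction lemma}

The geometric content of Proposition \ref{prop:stalk} is the following statement about ordinary sheaves:

\begin{lem}\label{lem:key}
Let a reductive group $G$ act on an affine scheme $Y$ with a fixed point $y$, and let $\pi \colon Y \to Y \GIT G$ be the quotient map.
Let $\cF$ be a bounded below complex of sheaves on $Y$ whose pull-backs along the action and the projection $G \times Y \to Y$ are isomorphic.
Then the restriction map
\[
(\pi_* \cF)_{\pi(y)} \to \cF_y
\]
is invertible.
\end{lem}

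We will use homotopy invariance in the following form \cite[Proposition 3.3.9, Remark 3.3.10]{KS90}.
If $a \colon P \to U$ is a submersion of real manifolds with non-empty contractible fibres, then for any bounded below complex of sheaves $\cF$ on $U$, pull-back gives an isomorphism
\begin{equation}\label{eq:homotopy}
a^* \colon \rH^{\bullet}(U, \cF) \xrightarrow{\ \sim\ } \rH^{\bullet}(P, a^*\cF).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Choose a finite-dimensional $G$-stable space of functions which vanish at $y$ and generate $\bC[Y]$.
It gives an equivariant closed embedding of $Y$ into a representation $V$, sending $y$ to $0$.
As $Y \GIT G \to V \GIT G$ is also a closed embedding, we may extend $\cF$ by zero and assume $(Y, y) = (V, 0)$.

Fix a maximal compact subgroup $K \subset G$ and a $K$-invariant Hermitian norm on $V$.
For $r > 0$, define open sets
\[
V_r = \{ v \in V : \|v\| < r \}, \qquad U_r = G \cdot V_r.
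\]
We make two claims:
\begin{enumerate}[label={\rm(\alph*)}]
\item \label{item:cofinal} The sets $U_r$ and the preimages under $\pi$ of the open neighbourhoods of $\pi(0)$ are mutually cofinal.
\item \label{item:ball} The restriction $\rH^{\bullet}(U_r, \cF) \to \rH^{\bullet}(V_r, \cF)$ is an isomorphism.
\end{enumerate}
They imply the lemma, since they give
\[
\cH^k(\pi_*\cF)_{\pi(0)} \cong \varinjlim_{r \to 0} \rH^k(U_r, \cF) \xrightarrow{\ \sim\ } \varinjlim_{r \to 0} \rH^k(V_r, \cF) = \cH^k(\cF)_0.
\]

Claim \ref{item:cofinal} is standard in Kempf--Ness theory; here is a direct proof.
The preimage of an open neighbourhood of $\pi(0)$ is $G$-stable and contains some $V_r$, so it contains $U_r$.
For the converse, take homogeneous generators $f_1, \dots, f_m$ of $\bC[V]^G$, of degrees $d_j > 0$, and put $\delta(v) = \sum_j |f_j(v)|^{1/d_j}$.
This function is pulled back from a continuous function on $V \GIT G$, and $\delta(\lambda v) = |\lambda| \delta(v)$ for $\lambda \in \bC$.
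Consider the compact set
\[
\Sigma = \{ w \in V : \|w\| = 1 \text{ and } \|gw\| \geq 1 \text{ for all } g \in G \}.
\]
For $w \in \Sigma$, the orbit closure $\overline{Gw}$, which is the same in the analytic and Zariski topologies, does not contain $0$.
Invariant polynomials separate disjoint Zariski closed $G$-stable sets, so $\delta(w) > 0$.
Hence $\delta \geq \varepsilon$ on $\Sigma$ for some $\varepsilon > 0$.
Now let $v \notin U_r$, and let $w$ be a shortest vector in $\overline{Gv}$.
Then $\|w\| \geq r$ and $w / \|w\| \in \Sigma$, so $\delta(v) = \delta(w) \geq \varepsilon r$.
Thus $U_r$ contains $\{ \delta < \varepsilon r \}$, which is the preimage of an open neighbourhood of $\pi(0)$.

We turn to \ref{item:ball}.
Put $\fp = \sqrt{-1} \Lie(K)$.
By the polar decomposition (see e.g.\ \cite[\S 1.1]{Sja95}), the map $\xi \mapsto e^{\xi}K$ is a diffeomorphism $\fp \to G/K$.
The map
\[
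a \colon \fp \times V_r \to U_r, \qquad (\xi, v) \mapsto e^{\xi} v
\]
is a submersion, since each $a(\xi, -)$ is an open embedding.
Its fibre over $u \in U_r$ is
\[
\{ \xi \in \fp : \|e^{-\xi}u\| < r \} \cong \{ gK \in G/K : \|g^{-1}u\| < r \}.
\]
We show that this fibre is contractible.
Moving $u$ in its orbit translates the set on the right, so we may assume $u \in V_r$.
Then the set on the left contains $0$.
Each $\xi \in \fp$ acts on $V$ by a Hermitian operator.
Writing $u = \sum_{\lambda} u_{\lambda}$ for the decomposition into its eigenspaces, we see that
\[
s \longmapsto \|e^{-s\xi}u\|^2 = \sum_{\lambda} e^{-2s\lambda} \|u_{\lambda}\|^2
\]
is a convex function of $s \in \mathbb{R}$.
The set on the left is therefore star-shaped about $0$, hence contractible.

Let $\sigma \colon V_r \to \fp \times V_r$ be the zero section.
As $a \circ \sigma$ is the inclusion of $V_r$ in $U_r$, the map in \ref{item:ball} is the composite
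\[
\rH^{\bullet}(U_r, \cF) \xrightarrow{\ a^*\ } \rH^{\bullet}(\fp \times V_r, a^*\cF) \xrightarrow{\ \sigma^*\ } \rH^{\bullet}(V_r, \cF).
\]
The first map is invertible by \eqref{eq:homotopy}.
The hypothesis on $\cF$ gives $a^*\cF \cong \pr_2^*(\cF|_{V_r})$, and $\sigma$ is a section of $\pr_2$.
So the second map is invertible by \eqref{eq:homotopy} applied to $\pr_2$.
\end{proof}

\section{Proof of Proposition \ref{prop:stalk}}\label{sec:proof}

Fix $x \in X$ and put $G = G_x$.
By \cite[Theorem 4.12]{AHR20}, there are an affine $G$-scheme $Y$ and an \'etale neighbourhood $Y \GIT G \to X$ of $x$ over which $h$ becomes $[Y/G] \to Y \GIT G$.
Both assertions are \'etale local on $X$, so we may assume $\fX = [Y/G]$ and $X = Y \GIT G$.
The closed orbit over $x$ has stabilizer isomorphic to $G$, so it is a fixed point $y$.
Factor $h$ as
\[
[Y/G] \xrightarrow{\ \bar{\pi}\ } X \times BG \xrightarrow{\ q\ } X.
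\]
The base change of $\bar{\pi}$ along the atlas $X \to X \times BG$ is the quotient map $\pi \colon Y \to X$.
Hence $\bar{\pi}_*\cF$ pulls back to $\pi_*(\cF|_Y)$ on this atlas, and likewise for mixed Hodge modules.

The map $\res_x$ is the composite
\[
x^* q_* \bar{\pi}_* \cF \longrightarrow \RG\bigl(BG, (\bar{\pi}_*\cF)|_{x \times BG}\bigr) \longrightarrow \RG(BG, \iota_x^*\cF).
\]
The first arrow is invertible by Lemma \ref{lem:BG}(i).
The second is induced by the restriction map $(\bar{\pi}_*\cF)|_{x \times BG} \to \iota_x^*\cF$.
On the atlas $\Spec \bC \to BG$ this is the map $(\pi_*(\cF|_Y))_x \to (\cF|_Y)_y$, which is invertible by Lemma \ref{lem:key}.
This proves (i).

If $M$ has weights $\geq n$, then so does $\bar{\pi}_*M$ by \ref{item:push} applied to $\pi$, and so does $h_*M = q_*\bar{\pi}_*M$ by Lemma \ref{lem:BG}(ii).
This proves (ii). \qed

\section{Applications}

We recover the decomposition theorem \cite[Theorem 5.1]{Kin24}, together with a description of the stalks:

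\begin{cor}
In the setting of Theorem \ref{thm:main}, suppose that $\fX$ is smooth.
Then $h_*\bQ_{\fX}$ is pure of weight $0$ and is isomorphic to $\bigoplus_k {}^p\cH^k(h_*\bQ_{\fX})[-k]$.
Its stalk cohomology at $x \in X$ is $\rH^{\bullet}(BG_x, \bQ)$.
In particular, the stalk cohomology of every direct summand of $h_*\bQ_{\fX}$ vanishes in odd degrees and is of type $(j,j)$ in degree $2j$.
\end{cor}

\begin{proof}
Since $\bQ_{\fX}$ is pure of weight $0$, so is $h_*\bQ_{\fX}$ by Theorem \ref{thm:main}.
A pure complex is the sum of its shifted cohomology objects \cite[\S 4.5]{Sai90}, \cite{Tub24}.
The statements about stalks follow from Proposition \ref{prop:stalk}(i) and the corresponding properties of $\rH^{\bullet}(BG_x, \bQ)$ \cite[Th\'eor\`eme 9.1.1]{Del74}.
\end{proof}

\begin{rmk}
The proof of Lemma \ref{lem:key} uses the analytic topology.
It does not carry over to $\ell$-adic sheaves in positive characteristic, and it does not produce the proper approximations of \cite{Kin24, Hen24}, which have other uses.
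\end{rmk}

\begin{thebibliography}{AHR20}

\bibitem[Alp13]{Alp13}
J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[AHR20]{AHR20}
J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem[BBD82]{BBD82}
A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[DM20]{DM20}
B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020), 777--871.

\bibitem[Del74]{Del74}
P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[Hei91]{Hei91}
P.~Heinzner, \emph{Geometric invariant theory on Stein spaces}, Math. Ann. \textbf{289} (1991), 631--662.

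\bibitem[Hen24]{Hen24}
L.~Hennecart, \emph{Cohomological integrality for symmetric quotient stacks}, arXiv:2408.15786.

\bibitem[KS90]{KS90}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss., vol.~292, Springer, 1990.

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math., vol.~732, Springer, 1979, pp.~233--243.

\bibitem[Kin24]{Kin24}
T.~Kinjo, \emph{Decomposition theorem for good moduli morphisms}, arXiv:2407.06160.

\bibitem[Nee85]{Nee85}
A.~Neeman, \emph{The topology of quotient varieties}, Ann. of Math. \textbf{122} (1985), 419--459.

\bibitem[Sai90]{Sai90}
M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sch89]{Sch89}
G.~W.~Schwarz, \emph{The topology of algebraic quotients}, Topological methods in algebraic transformation groups, Progr. Math., vol.~80, Birkh\"auser, 1989, pp.~135--151.

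\bibitem[Sja95]{Sja95}
R.~Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. \textbf{141} (1995), 87--129.

\bibitem[Spr84]{Spr84}
T.~A.~Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 271--282.

\bibitem[Tub24]{Tub24}
S.~Tubach, \emph{Mixed Hodge modules on stacks}, arXiv:2407.02256.

\end{thebibliography}

\end{document}
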